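\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmen}{Theorem}

\newcommand{\A}{\mathbb A_F}
\newcommand{\G}{\mathbf G}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Eis}{\mathcal E}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generic functoriality for $\SO_{2n}^*$]{A short proof of generic functoriality for $\SO_{2n}^*$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Castillo proved that a globally generic cuspidal automorphic representation of a quasi-split non-split even special orthogonal group over a function field lifts to a general linear group. The lift is an isobaric sum of distinct unitary self-dual cuspidal representations, and it preserves all local $\gamma$-factors. We give a short proof of this theorem, based on the converse theorem and Eisenstein series. The proof does not appeal to the stability of Langlands-Shahidi $\gamma$-factors, the standard module conjecture, the tempered $L$-function conjecture, the unramified unitary dual, or the theorems of L.~Lafforgue and V.~Lafforgue.
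\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a global field with ring of ad\`eles $\A$, and let ${}^LG\to{}^LH$ be an $L$-homomorphism between quasi-split groups over $F$. Langlands' functoriality conjecture attaches to each cuspidal automorphic representation $\pi$ of $\G(\A)$ an automorphic representation $\Pi$ of $\mathbf H(\A)$, called a lift of $\pi$, whose Satake parameters are the images of those of $\pi$ at almost all places. One also expects $\pi$ and $\Pi$ to have the same local factors everywhere.

Suppose that $\G$ is classical and that $\mathbf H$ is the general linear group given by the standard representation of ${}^LG$. Over number fields, Cogdell, Kim, Piatetski-Shapiro and Shahidi lifted the globally generic representations by means of the converse theorem \cite{CKPSS,CPSS}, and Arthur removed the genericity hypothesis for orthogonal and symplectic groups by means of the trace formula \cite{Ar}. Over function fields, Lomel\'i carried out the first method for split classical groups and unitary groups \cite{Lo09,Lo19,Lo26}. Del Castillo \cite{dC} did so for the quasi-split non-split groups $\SO_{2n}^*$. The purpose of this article is to give a simpler proof of his theorem.

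\begin{thmen}
Let $F$ be a global function field, $\psi=\bigotimes_x\psi_x$ a non-trivial character of $\A/F$, and $\pi$ a globally generic cuspidal automorphic representation of $\SO_{2n}^*(\A)$. There are pairwise non-isomorphic unitary self-dual cuspidal automorphic representations $\Pi_j$ of $\GL_{N_j}(\A)$ such that the irreducible automorphic representation
\[\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_d\]
of $\GL_{2n}(\A)$ is a lift of $\pi$. The Satake parameters match at every place where $\pi$ is unramified. For every place $x$, every $m\geq1$ and every irreducible generic representation $\tau_x$ of $\GL_m(F_x)$, the Langlands-Shahidi factor of $\pi_x$ equals the Rankin-Selberg factor of $\Pi_x$:
\[\gamma(s,\pi_x\times\tau_x,\psi_x)=\gamma(s,\Pi_x\times\tau_x,\psi_x).\]
\end{thmen}

The proof in \cite{dC} rests on several deep results. The ramified places are handled by the stability theorem of Gan and Lomel\'i \cite{GL}, which is deduced from V.~Lafforgue's parametrization \cite{VL}. The holomorphy of the $L$-functions uses normalized intertwining operators at all places, and with them the standard module and tempered $L$-function conjectures, proved in \cite{dCHL}. The unitarity of the $\Pi_j$ uses the unramified unitary dual of $\SO_{2n}$ and L.~Lafforgue's proof of the Ramanujan conjecture \cite{LL}. As noted in \cite{dC}, a lift can also be obtained by combining \cite{VL} and \cite{LL}, but this alone does not show that its cuspidal factors are unitary and distinct. The recent results on the Ramanujan-Arthur conjecture in \cite{GLR} and \cite{OA} concern everywhere unramified forms and split groups, respectively.

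We keep the general plan of \cite{CKPSS}, but use none of these results. This is possible because of three changes.

(\textit{Ramified places}). We apply the converse theorem on $\GL_{2n+2}$, after adding two very ramified Hecke characters $\mu$ and $\mu^{-1}$ to a twist of the expected lift. The $\gamma$-factor at a bad place is then a monomial of large degree. Every such monomial is the $\gamma$-factor of a principal series representation, so we do not need to know which one it is. The two characters are removed afterwards.

(\textit{Holomorphy}). We never define an $L$-factor for a ramified $\pi_x$. We only need a lower bound for the order of the pole of an intertwining operator when $\pi_x$ is unramified.

(\textit{Unitarity}). A non-unitary cuspidal factor of the lift would produce a residual representation $\sigma$. We induce $\sigma$ together with a character $\eta\circ\det$ of $\GL_2$. Langlands' square integrability criterion shows that the resulting Eisenstein series has no pole in the strip $0<\re(s)<1/2$. For suitable $\eta$, the zeros of a standard $L$-function force it to have one.

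To our knowledge, the first and third arguments are new. Other ways to dispense with root numbers in converse theorems are found in \cite{Bo,AK}. The remaining ideas are borrowed. Twisting to destroy self-duality is due to Kim and Shahidi \cite{KS,Sh00}. Factoring a long intertwining operator in two ways goes back to \cite{MW89,Zh,Ki}. Reading self-duality and multiplicity one from a pole is done as in \cite{So,Lo19,dC}. The local-global comparison of $\gamma$-factors is the method of \cite{De,HL,GL}.

As in \cite{dC}, the theorem has the following consequence. It is the only statement for which we use \cite{LL}.

\begin{thmen}
At every place where $\pi$ is unramified, the eigenvalues of its Satake parameter have absolute value $1$.
\end{thmen}

Sections 1 to 4 fix notation and state the results that we quote. The proof is in Sections 5 and 6.

\section{Notation}

From now on $F$ is a global function field of any characteristic, with field of constants $\mathbb F_q$ and genus $g_F$. For a place $x$, the symbols $F_x$, $\mathcal O_x$, $\mathfrak p_x$, $\varpi_x$ and $q_x$ have their usual meaning. We fix $\psi$ and drop it from the notation.

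We write $\nu=|\det|$, and $\tau\eta=\tau\otimes(\eta\circ\det)$ for a representation $\tau$ of a general linear group and a character $\eta$. Parabolic induction is normalized. A representation \emph{belongs to the principal series} if it is an irreducible subquotient of a representation induced from a character of a Borel subgroup. The conductor exponent of a character $\xi$ of $F_x^\times$ is $a(\xi)$. A \emph{monomial of degree $a$} is a function $c\,q_x^{-as}$ with $c\in\mathbb C^\times$ and $a\in\mathbb Z$. For a non-zero meromorphic family $B(s)$ of numbers or operators, $\pol_{s_0}B$ is the least $k\in\mathbb Z$ such that $(s-s_0)^kB(s)$ is holomorphic at $s_0$.

Local characters need not be unitary. A \emph{Hecke character} is a unitary character of $\A^\times/F^\times$. For a non-empty finite set of places $S$, we use two ways of producing them.

\begin{itemize}
\item[(H1)] There are Hecke characters $\eta$, unramified outside $S$, for which all the $a(\eta_x^2)$ with $x\in S$ are as large as we wish. Indeed, the compact group $\prod_{x\in S}(1+\mathfrak p_x)\times\prod_{x\notin S}\mathcal O_x^\times$ embeds in $\A^\times/F^\times$, so its characters extend, and $1+\mathfrak p_x$ has no torsion.
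\item[(H2)] Any family of characters of finite order of the groups $F_x^\times$, $x\in S$, comes from a Hecke character \cite[Chapter X, Theorem 5]{AT}.
\end{itemize}

\section{The quasi-split even special orthogonal group}

\subsection{Structure}
Fix a separable quadratic field extension $E/F$, with quadratic Hecke character $\varkappa$. For $n\geq1$, let $\G_n=\SO_{2n}^*$ be the special orthogonal group of the sum of $n-1$ hyperbolic planes and the plane $(E,\operatorname N_{E/F})$. The group $\G_1$ is an anisotropic torus. For $n\geq2$ the group $\G_n$ is semisimple, with relative root system $B_{n-1}$. The standard Levi subgroups are
\[\GL_{m_1}\times\cdots\times\GL_{m_k}\times\G_{n_0},\qquad n_0\geq1.\]
At a place that splits in $E$ the group becomes split, and there we also allow $n_0=0$.

\subsection{$L$-group and Satake parameters}\label{sec:sat}
The standard representation $\rho_{2n}^*$ maps ${}^LG_n$ onto $\mathbf O_{2n}(\mathbb C)$, and its determinant is $\varkappa$. An irreducible representation $\pi_x$ of $\G_n(F_x)$ is \emph{unramified} if $x$ is unramified in $E$ and $\pi_x$ has a non-zero vector fixed by a hyperspecial subgroup. We then denote by $\Sat(\pi_x)$ the multiset of eigenvalues of its Satake parameter in $\rho_{2n}^*$. It has the form
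\[\{z_1^{\pm1},\dots,z_n^{\pm1}\}\quad\text{or}\quad\{z_1^{\pm1},\dots,z_{n-1}^{\pm1},1,-1\},\]
according as $x$ is split or inert. Thus $\Sat(\tilde\pi_x)=\Sat(\pi_x)$. If $\pi_x$ is unitary, then its complex conjugate is $\tilde\pi_x$, so $\Sat(\pi_x)$ is stable under complex conjugation.

Let $\widehat\pi_x$ be the unramified representation of $\GL_{2n}(F_x)$ with Satake eigenvalues $\Sat(\pi_x)$. Let $\pi$ and $\tau$ be automorphic representations of $\G_n(\A)$ and $\GL_m(\A)$, with $\pi$ unramified outside $S$. We put
\[L^S(s,\pi\times\tau)=\prod_{x\notin S}L(s,\widehat\pi_x\times\tau_x).\]
Here $\tau$ may be ramified outside $S$.

\section{General linear groups and the converse theorem}

\subsection{Rankin-Selberg factors}
We quote the following classical facts.

(\textit{Local}).
\begin{itemize}
\item[(GL1)] One has $\gamma(s,\tau'\times\tau)=\varepsilon(s,\tau'\times\tau)L(1-s,\tilde\tau'\times\tilde\tau)/L(s,\tau'\times\tau)$, and $\varepsilon$ is a monomial. In each variable, $\gamma$ is multiplicative for subquotients of induced representations and $L$ is multiplicative for Langlands data. The $L$-factor of a tempered pair has no pole in $\re(s)>0$ \cite{JPSS}.
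\item[(GL2)] Let $\tau$ be an irreducible representation of $\GL_N(F_x)$ with central character $\omega$, or an $N$-dimensional representation of the Weil group with determinant $\omega$. If $a(\eta)$ is large, then $L(s,\tau\eta)=1$ and $\gamma(s,\tau\eta)=\gamma(s,\omega\eta)\gamma(s,\eta)^{N-1}$. See \cite{JS85} and \cite[4.16]{De}.
\item[(GL3)] Let $\tau$ and $\delta$ be tempered. The standard intertwining operator that exchanges the two factors of $\tau\nu^s\otimes\delta$, divided by $L(s,\tau\times\tilde\delta)$, is holomorphic and bijective for $|\re(s)|<1$ \cite[I.6 and I.10]{MW89}.
\end{itemize}

(\textit{Global}). Let $\tau$ and $\tau'$ be unitary cuspidal automorphic representations of $\GL_m(\A)$ and $\GL_{m'}(\A)$, unramified outside a finite set $T$. Let $B_x$ be the Satake parameter of $\tau_x$.
\begin{itemize}
\item[(GL4)] Each $\tau_x$ is generic, with Langlands exponents in $(-1/2,1/2)$. The series $\sum_{x\notin T}\sum_{k\geq1}k^{-1}|\tr B_x^k|^2q_x^{-k\theta}$ converges for $\theta>1$. The function $L^T(s,\tau'\times\tau)$ satisfies the usual functional equation, and has no zero or pole in $\re(s)>1$. At $s=1$ it has a simple pole if $\tau'\cong\tilde\tau$, and is finite and non-zero otherwise \cite{JS81,Sh81}.
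\item[(GL5)] Unless $m=1$ and $\tau$ is a power of $\nu$, the function $L(s,\tau)$ is a polynomial in $q^{-s}$ of degree $m(2g_F-2)+\deg\mathfrak f$, where $\mathfrak f$ is the conductor of $\tau$. By the functional equation, its zeros are symmetric under $s\mapsto1-\bar s$ \cite{GJ}.
\item[(GL6)] Every irreducible automorphic representation is a subquotient of a representation induced from cuspidal ones \cite{La}. These are determined, up to order, by almost all Satake parameters \cite[II, Theorem 4.4]{JS81}. If they are unitary, the induced representation is irreducible, by (GL4) and \cite{Ze}, and it is their isobaric sum.
\end{itemize}

\begin{lem}\label{lem:wedge}
The function $L^T(s,\tau,\wedge^2)$ has no zero or pole in $\re(s)>3/2$.
\end{lem}
\begin{proof}
Put $b_{x,k}=|\tr B_x^k|$, so that $2|\tr\wedge^2B_x^k|\leq b_{x,k}^2+b_{x,2k}$. For $\theta>1$ we have
\[b_{x,2k}\,q_x^{-3k\theta/2}\leq b_{x,2k}^2\,q_x^{-2k\theta}+q_x^{-k\theta}.\]
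By (GL4), the series for $\log L^T(s,\tau,\wedge^2)$ therefore converges absolutely when $\re(s)=3\theta/2$.
\end{proof}

\subsection{Converse theorem}
We need only the original theorem of Cogdell and Piatetski-Shapiro, which is proved over any global field.

\begin{thm}[{\cite[Theorem 2]{CPS}}]\label{thm:converse}
Let $\Sigma$ be an irreducible admissible representation of $\GL_N(\A)$, unramified outside a finite set $S$. Assume that its central character is trivial on $F^\times$ and that $L(s,\Sigma)$ converges in a right half-plane. Suppose that, for every $m<N$ and every unitary cuspidal automorphic representation $\tau$ of $\GL_m(\A)$ unramified at the places of $S$, the functions $L(s,\Sigma\times\tau)$ and $L(s,\tilde\Sigma\times\tilde\tau)$ are polynomials in $q^{-s}$ and
\[L(s,\Sigma\times\tau)=\varepsilon(s,\Sigma\times\tau)L(1-s,\tilde\Sigma\times\tilde\tau).\]
Then some irreducible automorphic representation agrees with $\Sigma$ outside $S$.
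\end{thm}

\section{The Langlands-Shahidi method}

Let $\mathbf P$ be the standard parabolic subgroup of $\G_{n+m}$ with Levi subgroup $\GL_m\times\G_n$.

\subsection{Local construction}
In this subsection $\pi$ and $\tau$ are irreducible generic representations of $\G_n(F_x)$ and $\GL_m(F_x)$. The factor $\gamma(s,\pi\times\tau)$ in the main theorem is the rational function of $q_x^{-s}$ defined in \cite{Lo15}. Twisting $\tau$ by $\nu^z$ replaces $s$ by $s+z$. For $m=1$ it is, up to a monomial, the local coefficient attached to $\mathbf P$. We use two of its defining properties \cite[Section 1.3 and Theorem 5.1]{Lo15}.

\begin{itemize}
\item[(LS1)] It is multiplicative in $\tau$. If $\pi$ is a subquotient of the representation induced from an irreducible $\delta_1\otimes\cdots\otimes\delta_k\otimes\pi_0$, then
\[\gamma(s,\pi\times\tau)=\gamma(s,\pi_0\times\tau)\prod_i\gamma(s,\delta_i\times\tau)\gamma(s,\tilde\delta_i\times\tau).\]
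The first factor is omitted when $n_0=0$.
\item[(LS2)] Suppose that $\pi$ belongs to the principal series. Let $\phi$ be the composite of $\rho_{2n}^*$ with the parameter of the inducing character, so that $\det\phi=\varkappa_x$. Then $\gamma(s,\pi\times\eta)=\gamma(s,\phi\eta)$ for every character $\eta$.
\end{itemize}

Take the inducing data in (LS1) to be supercuspidal, with $\pi_0$ a representation of $\G_{n_0}(F_x)$. It is generic because $\pi$ is. By (GL2), for $a(\eta)$ large,
\begin{equation}\label{eq:support}
\gamma(s,\pi\times\eta)=\gamma(s,\pi_0\times\eta)\,\gamma(s,\eta)^{2(n-n_0)}.
\end{equation}
If $n_0\leq1$, and in particular if $\pi$ belongs to the principal series, (LS2) and (GL2) turn this into
\begin{equation}\label{eq:stable}
\gamma(s,\pi\times\eta)=\gamma(s,\varkappa_x\eta)\,\gamma(s,\eta)^{2n-1}.
\end{equation}
Stability is the assertion that \eqref{eq:stable} always holds. We use only the following much easier observation of Shahidi \cite{Sh00}.

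\begin{lem}\label{lem:monomial}
If $a(\eta^2)$ is large, then $\gamma(s,\pi\times\eta)$ is a monomial.
\end{lem}
\begin{proof}
By \eqref{eq:support} and \eqref{eq:stable} we may assume that $n\geq2$ and that $\pi$ is supercuspidal. Since $\eta^2$ is ramified, no unramified twist of the inducing representation of $\GL_1(F_x)\times\G_n(F_x)$ is fixed by the non-trivial Weyl element. By Harish-Chandra's theory \cite[Section 5.4]{Si}, for every $s$ the induced representation is irreducible and the intertwining operator is holomorphic and bijective. The Whittaker functionals of the induced representations are entire and nowhere zero \cite[Section 2]{Lo19}. So the local coefficient is a rational function of $q_x^{-s}$ without zeros or poles in $s$.
\end{proof}

\subsection{Global construction}
Let $\pi$ be a globally generic cuspidal automorphic representation of $\G_n(\A)$, and $\tau$ a unitary cuspidal automorphic representation of $\GL_m(\A)$.

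\begin{itemize}
\item[(LS3)] For every large finite set $T$, the products $L^T(s,\pi\times\tau)$ and $L^T(s,\tau,\wedge^2)$ converge in a right half-plane and are rational in $q^{-s}$ \cite[Theorem 1.2]{Lo19}. Moreover \cite[Theorem 5.1]{Lo15},
\[L^T(s,\pi\times\tau)=\prod_{x\in T}\gamma(s,\pi_x\times\tau_x)\cdot L^T(1-s,\pi\times\tilde\tau).\]
\end{itemize}

We combine this with the following globalization theorem. It is proved with Poincar\'e series and does not depend on \cite{VL}.

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{thm:globalize}
Let $\mathbf H$ be $\GL_m$, or $\G_n$ with $n\geq2$. Every unitary generic supercuspidal representation $\pi_0$ of $\mathbf H(F_x)$ is the component at $x$ of a unitary globally generic cuspidal automorphic representation whose other components all belong to the principal series.
\end{thm}

In \cite{GL} the central character and the generic character are assumed to be given globally. This is no restriction here. For $\GL_m$, a unitary character of $F_x^\times$ extends to a Hecke character, and genericity is automatic. For $\G_n$, the $F_x$-points of the adjoint torus act transitively on the generic characters, and the $F$-points are dense in them. Elements close to $1$ fix a given compactly supported matrix coefficient, so they preserve the class of $\pi_0$. Hence $\pi_0$ is generic for a local component of some global generic character.

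\subsection{Eisenstein series}
Now let $\tau$ and $\pi$ be any irreducible representations in the unitary discrete spectra of $\GL_m$ and $\G_n$, unramified outside a finite set $T$. Let $\Eis(s)$ and $M(s)$ be the Eisenstein series and the standard intertwining operator attached to the representation induced from $\tau\nu^s\otimes\pi$ on $\mathbf P$. They are meromorphic in $s$ \cite[Section 2.3]{BL}. Let $A_x(s)$ be the local standard operators.

\begin{itemize}
\item[(E1)] On vectors that are spherical outside $T$, the Gindikin-Karpelevich formula gives $M(s)=C^T(s)\bigotimes_{x\in T}A_x(s)$, where
\[C^T(s)=\frac{L^T(s,\pi\times\tau)\,L^T(2s,\tau,\wedge^2)}{L^T(1+s,\pi\times\tau)\,L^T(1+2s,\tau,\wedge^2)}.\]
A local standard intertwining operator never vanishes, that is, it has $\pol_{s_0}\geq0$ at every point \cite[IV.1]{Wa}. So, on these vectors,
\[\pol_{s_0}M=\pol_{s_0}C^T+\sum_{x\in T}\pol_{s_0}A_x\geq\pol_{s_0}C^T.\]
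\item[(E2)] Suppose that $\tau$ and $\pi$ are cuspidal. In $\re(s)\geq0$, the families $\Eis(s)$ and $M(s)$ have the same poles. Such a pole $s_0$ is simple, $\re(s_0)>0$, and $\tau\nu^{i\im(s_0)}$ is self-dual. The residue of $\Eis(s)$ is square integrable. Its only non-zero cuspidal component is its constant term along $\mathbf P$, which is the residue of $M(s)$ \cite[IV.1.11 and IV.3]{MW95}.
\item[(E3)] Suppose in addition that $\pi$ is globally generic. Then the inverse of $L^T(1+s,\pi\times\tau)L^T(1+2s,\tau,\wedge^2)$ is holomorphic wherever $\Eis(s)$ is. For large $T$ this follows from the formula for the Whittaker coefficient of $\Eis(s)$ \cite[Sections 1 and 2]{Lo19}. It remains true for smaller $T$ because inverse Euler factors are entire.
\item[(E4)] Suppose that the only non-zero cuspidal component of the inducing form $\varphi$ is its constant term $\varphi_{\mathbf R}$ along a standard parabolic subgroup $\mathbf R\subset\mathbf P$. Then the cuspidal component of $\Eis(s)\varphi$ along a standard parabolic subgroup $\mathbf R'$ is $\sum_wM(w,s)\varphi_{\mathbf R}$. Here $w$ runs over the Weyl elements that carry the Levi subgroup of $\mathbf R$ to that of $\mathbf R'$ and keep the simple roots of $\GL_m\times\G_n$ positive. See \cite[II.1.7]{MW95} and \cite[Section 6]{BL}.
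\item[(E5)] An automorphic form is determined by its cuspidal components. On $\G_{n+m}(\A)$, it is square integrable if the real part $\nu^{\lambda_1}\otimes\cdots\otimes\nu^{\lambda_k}$ of each of its cuspidal exponents, on a Levi subgroup $\GL_{m_1}\times\cdots\times\GL_{m_k}\times\G_{n_0}$, satisfies
\[m_1\lambda_1+\cdots+m_i\lambda_i<0\qquad(1\leq i\leq k).\]
This is Langlands' criterion. See \cite[I.3.7 and I.4.11]{MW95}.
\end{itemize}

\section{Generic functoriality for $\SO_{2n}^*$}

\subsection{Local lift}
We first show that the identity
\begin{equation}\label{eq:gamma}
\gamma(s,\pi_x\times\tau_x)=\gamma(s,\Pi_x\times\tau_x)
\end{equation}
only has to be checked for characters.

\begin{lem}\label{lem:characters}
Let $\pi$ be a globally generic cuspidal automorphic representation of $\G_n(\A)$, with a lift $\Pi$ that is an isobaric sum of unitary cuspidal representations. If \eqref{eq:gamma} holds at all places for $m=1$, then it holds at all places for all $m$.
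\end{lem}
\begin{proof}
By multiplicativity, \eqref{eq:gamma} holds whenever $\tau_x$ belongs to the principal series, and it suffices to prove it for a unitary supercuspidal $\tau_x$. Globalize $\tau_x$ to $\tau$ by Theorem \ref{thm:globalize}. For large $T$, divide (LS3) by the functional equation of $L^T(s,\Pi\times\tau)$. The partial $L$-functions cancel, and so do the $\gamma$-factors at all places other than $x$.
\end{proof}

\begin{pro}\label{pro:unramified}
If $\pi_x$ is generic and unramified, then $\gamma(s,\pi_x\times\tau_x)=\gamma(s,\widehat\pi_x\times\tau_x)$ for every irreducible generic $\tau_x$.
\end{pro}
\begin{proof}
If $x$ is split, this is (LS1). If $x$ is inert, (LS1) reduces it to the trivial representation of $\G_1(F_x)$. The trivial representation of $\G_1(\A)$ is cuspidal and globally generic, and it has the lift $1\boxplus\varkappa$. By (LS2), Lemma \ref{lem:characters} applies to this pair.
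\end{proof}

At the ramified places, the next lemma takes over the role of stability.

\begin{lem}\label{lem:realize}
Let $N\geq3$ and let $\omega$ be a character of $F_x^\times$. Every monomial of large enough degree equals $\prod_{j=1}^N\gamma(s,\xi_j)$ for some ramified characters $\xi_j$ with $\xi_1\cdots\xi_N=\omega$.
\end{lem}
\begin{proof}
For ramified $\xi$, the factor $\gamma(s,\xi)$ is a monomial of degree $a(\xi)+h$, where $h$ depends only on $\psi_x$. Let $a$ be the given degree. Choose $\xi_3,\dots,\xi_N$ of conductor exponent $2$ or $3$ so that $a-Nh-\sum_{j\geq3}a(\xi_j)$ is an even number $2e$. For $a$ large we have $e>\max(3,a(\omega))$. Choose $\xi_1$ with $a(\xi_1)=e$, and define $\xi_2$ by $\xi_1\cdots\xi_N=\omega$. Then $a(\xi_2)=e$, so the product of the $\gamma$-factors has degree $a$. Replacing $(\xi_1,\xi_3)$ by $(\xi_1\nu^z,\xi_3\nu^{-z})$ multiplies it by $q_x^{-z(e-a(\xi_3))}$, which can be any non-zero constant.
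\end{proof}

\subsection{A local intertwining operator}

\begin{lem}\label{lem:operator}
Let $\pi_x$ be unramified, with $|z|<q_x$ for all $z\in\Sat(\pi_x)$. Let $\tau_x$ be irreducible, with Langlands exponents in $(-1/2,1/2)$. If $\re(s_0)\geq1/2$, then
\[\pol_{s_0}A_x\geq\pol_{s_0}L(s,\widehat\pi_x\times\tau_x).\]
\end{lem}
\begin{proof}
Write the Langlands data of $\tau_x\nu^s\otimes\pi_x$ as
\[\tau_1\nu^{s+e_1}\otimes\cdots\otimes\tau_k\nu^{s+e_k}\otimes\delta_1\nu^{r_1}\otimes\cdots\otimes\delta_l\nu^{r_l}\otimes\pi_0,\]
attached to a parabolic subgroup $\mathbf R\subset\mathbf P$. Here the $\tau_i$ are tempered, the $\delta_j$ and $\pi_0$ are unramified with Satake eigenvalues of absolute value $1$, and
\[1/2>e_1>\cdots>e_k>-1/2,\qquad 1>r_1>\cdots>r_l>0.\]
Let $X$ be the set of pairs $(i,j)$ with $\re(s_0)+e_i-r_j\leq0$. Since $\re(s_0)+e_i>0$, these numbers lie in $(-1,0]$. By (GL1), $L(s,\widehat\pi_x\times\tau_x)$ has the same order at $s_0$ as
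\[L_X(s)=\prod_{(i,j)\in X}L(s+e_i-r_j,\tau_i\times\tilde\delta_j).\]

Let $J(s)$ be the standard operator, for these data, from $\mathbf R$ to the opposite parabolic subgroup. It factors through every parabolic subgroup with the same Levi subgroup \cite[IV.1]{Wa}. We use two such factorizations.

First apply the Langlands operator of $\GL_m\times\G_n$. This exhibits $J(s)$ as a surjection onto the representation induced from $\tau_x\nu^s\otimes\pi_x$, followed by $A_x(s)$, followed by an injection. The outer two maps do not depend on $s$. Hence $\pol_{s_0}J=\pol_{s_0}A_x$.

Next merge the two decreasing sequences of exponents, by moving $\delta_j$ in front of $\tau_i$ exactly when $(i,j)\in X$. This gives $J=J''J'$, where $J'$ is the composite of these exchanges and $J''$ is a standard operator. By (GL3), $J'/L_X$ is holomorphic and bijective at $s_0$. By (E1), $\pol_{s_0}J''\geq0$. Hence $\pol_{s_0}J\geq\pol_{s_0}L_X$.
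\end{proof}

\subsection{Holomorphy}
For the rest of the article, $\pi$ is a globally generic cuspidal automorphic representation of $\G_n(\A)$, and $S$ is a non-empty finite set of places outside which $\pi$ is unramified.

\begin{pro}\label{pro:holomorphy}
Let $\tau$ be a unitary cuspidal automorphic representation of $\GL_m(\A)$ such that no twist $\tau\nu^z$ is self-dual. Then $L^S(s,\pi\times\tau)$ is holomorphic in $\re(s)\geq1/2$. If $m=1$, it has no zero in $\re(s)\geq1$.
\end{pro}
\begin{proof}
Let $T\supset S$ be any finite set outside which $\tau$ is unramified. Put $f(s)=L^T(s,\pi\times\tau)$ and $g(s)=L^T(s,\tau,\wedge^2)$, so that
\begin{equation}\label{eq:shift}
f(s)=C^T(s)\cdot f(1+s)\,g(1+2s)\,g(2s)^{-1}.
\end{equation}
By (E2) and (E1), $\Eis$, $M$ and $C^T$ are holomorphic in $\re(s)\geq0$.

(\textit{The half-plane $\re(s)\geq1$}). By \eqref{eq:shift} and Lemma \ref{lem:wedge}, a pole of $f$ at a point $s_0$ with $\re(s_0)\geq1$ would give poles at $s_0+1$, $s_0+2$, and so on. Hence $f$ is holomorphic in $\re(s)\geq1$. By (E3), so is $1/g$. If $m=1$, then $g=1$, and (E3) shows that $f$ has no zero there. This gives the second assertion: take for $T$ the union of $S$ and the ramified places of $\tau$, so that $f=L^S(s,\pi\times\tau)$.

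(\textit{Satake parameters}). Let $x\notin S$. By (H1), choose $\eta$ unramified outside $S$ with $\eta^2$ ramified. By the previous step,
\[L(s,\widehat\pi_x\eta_x)=L^S(s,\pi\times\eta)/L^{S\cup\{x\}}(s,\pi\times\eta)\]
has no pole in $\re(s)\geq1$. Thus $|z|<q_x$ for all $z\in\Sat(\pi_x)$.

(\textit{The half-plane $\re(s)\geq1/2$}). Lemma \ref{lem:operator} now applies at each $x\in T\setminus S$. By (E1),
\[C^T(s)\prod_{x\in T\setminus S}L(s,\widehat\pi_x\times\tau_x)\]
is holomorphic in $\re(s)\geq1/2$. So are the last three factors of \eqref{eq:shift}. The product of these functions is $L^S(s,\pi\times\tau)$.
\end{proof}

\subsection{Global lift}

\begin{thm}\label{thm:weak}
There are unitary cuspidal automorphic representations $\Pi_j$ of $\GL_{N_j}(\A)$ and real numbers $t_j$, for $1\leq j\leq d$, with the following property. At every place where $\pi_x$ is unramified, the $\Pi_{j,x}$ are unramified, and $\Sat(\pi_x)$ is the union of the Satake eigenvalues of the $\Pi_{j,x}\nu^{t_j}$.
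\end{thm}
\begin{proof}
It suffices to obtain this for $x\notin S$. Indeed, $S$ can be chosen to avoid any given unramified place, and by (GL6) the result does not depend on $S$.

(\textit{Candidate lift}). Put $N=2n+2$. By (H1) and Lemma \ref{lem:monomial}, choose a Hecke character $\eta$, unramified outside $S$, such that $\eta_x^2$ is ramified and $\gamma(s,\pi_x\times\eta_x)$ is a monomial for each $x\in S$. Then choose $\mu$, unramified outside $S$, with $a(\mu_x^2)>a(\eta_x^2)$ for each $x\in S$. If the $a(\mu_x^2)$ are large enough, Lemma \ref{lem:realize} gives, for each $x\in S$, ramified characters $\xi_1,\dots,\xi_N$ with product $\varkappa_x\eta_x^{2n}$ such that
\begin{equation}\label{eq:match}
\prod_{j=1}^N\gamma(s,\xi_j)=\gamma(s,\pi_x\times\eta_x)\,\gamma(s,\mu_x)\,\gamma(s,\mu_x^{-1}).
\end{equation}
Let $\Sigma_x$ be an irreducible subquotient of the representation induced from $\xi_1\otimes\cdots\otimes\xi_N$. For $x\notin S$, let $\Sigma_x$ be the unramified subquotient of the representation induced from $\widehat\pi_x\eta_x\otimes\mu_x\otimes\mu_x^{-1}$. The representation $\Sigma=\bigotimes_x'\Sigma_x$ has central character $\varkappa\eta^{2n}$, and its Euler product converges in a right half-plane.

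(\textit{Functional equation}). Let $\tau$ be unitary, cuspidal and unramified at the places of $S$. Since the $\xi_j$ and $\mu_x$ are ramified for $x\in S$, we have
\begin{equation}\label{eq:product}
\begin{aligned}
L(s,\Sigma\times\tau)&=L^S(s,\pi\times\tau\eta)\,L(s,\tau\mu)\,L(s,\tau\mu^{-1}),\\
L(s,\tilde\Sigma\times\tilde\tau)&=L^S(s,\pi\times\tilde\tau\eta^{-1})\,L(s,\tilde\tau\mu^{-1})\,L(s,\tilde\tau\mu).
\end{aligned}
\end{equation}
At every place,
\[\gamma(s,\Sigma_x\times\tau_x)=\gamma(s,\pi_x\times\tau_x\eta_x)\,\gamma(s,\tau_x\mu_x)\,\gamma(s,\tau_x\mu_x^{-1}).\]
For $x\notin S$ this follows from Proposition \ref{pro:unramified}. For $x\in S$, the representation $\tau_x$ is a subquotient of one induced from characters $\nu^{z_1},\dots,\nu^{z_m}$, and the identity is the product of the identities \eqref{eq:match} at the points $s+z_i$. So (LS3) and the functional equations of $L(s,\tau\mu^{\pm1})$ give the functional equation required in Theorem \ref{thm:converse}.

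(\textit{Polynomial condition}). At $x\in S$, the supercuspidal support of $\tau_x\eta_x$ consists of unramified twists of $\eta_x$. As $\eta_x^2$ is ramified, no twist $\tau\eta\nu^z$ is self-dual. By Proposition \ref{pro:holomorphy} and (GL5), both functions in \eqref{eq:product} are holomorphic in $\re(s)\geq1/2$. By the functional equation they are entire. They are rational in $q^{-s}$ and regular at $q^{-s}=0$, so they are polynomials.

By Theorem \ref{thm:converse} and (GL6), there are cuspidal automorphic representations $\Sigma_1,\dots,\Sigma_e$, unramified outside $S$, whose Satake eigenvalues at each $x\notin S$ together make up those of $\Sigma$.

(\textit{Removing $\mu$ and $\mu^{-1}$}). We have
\[\prod_{i=1}^eL^S(s,\Sigma_i\mu^{-1})=L^S(s,\pi\times\eta\mu^{-1})\,\zeta_F^S(s)\,L^S(s,\mu^{-2}).\]
The characters $(\eta\mu^{-1})^2$ and $\mu^2$ are ramified. By Proposition \ref{pro:holomorphy} and (GL4), the right side has a pole at $s=1$. By (GL5), a factor on the left is entire unless it has the form $\zeta_F^S(s+z)$, with $\Sigma_i=\mu\nu^z$. Since $S$ is non-empty, $(1-q^{1-s})\zeta_F^S(s)$ is entire, so a pole at $s=1$ requires $\nu^z=1$. Hence $\mu$ is one of the $\Sigma_i$. For the same reason so is $\mu^{-1}$, which differs from $\mu$. Discard these two, twist the others by $\eta^{-1}$, and write them as $\Pi_j\nu^{t_j}$.
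\end{proof}

\section{Automorphic $L$-functions and the image of the lift}

\subsection{An Eisenstein series induced from residual data}

\begin{pro}\label{pro:residual}
Let $\sigma$ be an irreducible representation in the discrete spectrum of $\G_{n+m}$. Suppose that its forms have a non-zero cuspidal component only along the standard parabolic subgroup with Levi subgroup $\GL_m\times\G_n$, and that the real part of the exponent is $\nu^{-u}$ with $u>1$. Let $\eta$ be a Hecke character with $\eta^2$ ramified. Then the operator $M(s)$ attached to the representation $(\eta\circ\det)\otimes\sigma$ of $\GL_2\times\G_{n+m}$ is holomorphic in the strip $0<\re(s)<1/2$.
\end{pro}
\begin{proof}
Let $s$ lie in the strip, and put
\[\alpha=\re(s)-1/2\in(-1/2,0),\qquad\beta=\re(s)+1/2\in(1/2,1).\]
An inducing form $\varphi$ has a single cuspidal component. It lies on $\GL_1\times\GL_1\times\GL_m\times\G_n$, and after the twist by $\nu^s$ its exponent has real part $(\alpha,\beta,-u)$. The Weyl elements in (E4) are the signed permutations of the three blocks that keep the roots $e_1-e_2$ and $e_3$ positive. There are twelve. The real parts of the corresponding exponents are obtained by inserting the block $-u$, in any of the three positions, into one of
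\[(\alpha,\beta),\qquad(\alpha,-\beta),\qquad(-\beta,\alpha),\qquad(-\beta,-\alpha).\]
All of them except $(\alpha,\beta,-u)$ satisfy the inequalities of (E5). For the last three pairs this holds because their partial sums are already negative. For the first pair it holds because $\alpha<0$ and $\alpha+\beta<1<mu$. The exceptional term is the one with $w=1$, and it is entire in $s$.

Suppose that $\Eis(s)\varphi$ has a pole at a point $s_0$ of the strip. The cuspidal components of its leading Laurent coefficient come only from the other eleven terms. So this coefficient is square integrable. At almost all places it is a Hecke eigenform, whose Satake eigenvalues are $\Sat(\sigma_x)$ together with the four numbers
\[\bigl(\eta_x(\varpi_x)\,q_x^{-s_0\pm1/2}\bigr)^{\pm1}.\]
By Section \ref{sec:sat}, both this multiset and $\Sat(\sigma_x)$ are stable under complex conjugation. The four numbers have distinct absolute values, so each of them is real. Therefore the Hecke character $\eta^2\nu^{2i\im(s_0)}$ is trivial at almost all places, hence trivial. This is impossible, since $\eta^2$ is ramified.

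Thus $\Eis(s)\varphi$ and its cuspidal components are holomorphic in the strip. Since $0<|\alpha|<\beta<u$, the twelve exponents are distinct. The action of the center of the Levi subgroup separates the terms, so each term is holomorphic. The term with exponent $(-\beta,-\alpha,-u)$ is the only cuspidal component of $M(s)\varphi$. It determines $M(s)\varphi$ by (E5), and the proposition follows.
\end{proof}

\subsection{The isobaric decomposition}

\begin{thm}\label{thm:image}
In Theorem \ref{thm:weak}, all the $t_j$ are zero, and the $\Pi_j$ are self-dual and pairwise non-isomorphic. Hence $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_d$ satisfies $\Pi_x\cong\widehat\pi_x$ wherever $\pi_x$ is unramified, and its central character is $\varkappa$.
\end{thm}
\begin{proof}
Put $t=\max_j(-t_j)$, and number the factors so that $t_1=-t$. The product of the elements of $\Sat(\pi_x)$ is $\varkappa_x(\varpi_x)$, so $\sum_jN_jt_j=0$. Thus $t\geq0$, with equality only if all the $t_j$ vanish.

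(\textit{Self-duality and multiplicity one}). Take $\tau=\tilde\Pi_1$ and $m=N_1$. Then
\[L^S(s,\pi\times\tau)=\prod_jL^S(s+t_j,\Pi_j\times\tilde\Pi_1).\]
By (GL4) and Lemma \ref{lem:wedge}, $\pol_{1+t}C^S$ is the number of indices $j$ with $t_j=-t$ and $\Pi_j\cong\Pi_1$. This number is at least $1$. By (E1) and (E2) it equals $1$, the representation $\Pi_1$ is self-dual, and $\Eis(s)$ has a pole at $1+t$ on vectors that are spherical outside $S$. If $t=0$, any factor can play the role of $\Pi_1$, and the theorem follows.

(\textit{Unitarity}). Suppose that $t>0$. Let $\sigma$ be an irreducible summand of the representation generated by a non-zero residue at $1+t$ that is spherical outside $S$. It is unramified outside $S$, and by (E2) it satisfies the hypothesis of Proposition \ref{pro:residual} with $u=1+t$.

By (H1) and (GL2), fix a Hecke character $\eta_0$, unramified outside $S$, such that $\eta_0^2$ is ramified and
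\[L(s,\Pi_{j,x}\eta_{0,x})=L(s,\tilde\Pi_{j,x}\eta_{0,x}^{-1})=1\qquad(x\in S,\ 1\leq j\leq d).\]
Put $D(s)=L^S(2s,\eta_0^2)$, a polynomial in $q^{-s}$. Let $\chi$ be a quadratic Hecke character that is trivial at the places of $S$, and let $S'$ be the set of places where it ramifies. We can make $S'$ as large as we wish: by weak approximation, there is a separable quadratic polynomial that splits at the places of $S$ and is Eisenstein at any finite set of other places.

Put $\eta=\eta_0\chi$ and $T=S\cup S'$. The $\Pi_j\eta$ and their contragredients have trivial Euler factors at the places of $T$. By (GL5), the functions
\[\ell(s)=L(s,\Pi_1\eta),\qquad\Phi(s)=\prod_jL(s+t_j,\Pi_j\eta)=L^T(s,\pi\times\eta)\]
are polynomials in $q^{-s}$. The functional equations of the factors show that $\Phi(s)$ has the same zeros as $L^T(1-s,\pi\times\eta^{-1})$. By Proposition \ref{pro:holomorphy}, these zeros lie in $0<\re(s)<1$. Since $\ell(s-t)$ divides $\Phi(s)$, the zeros of $\ell$ lie in $-t<\re(s)<1-t$.

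Now apply Proposition \ref{pro:residual} and (E1) to $(\eta\circ\det)\otimes\sigma$. We have
\[\Lambda(s):=L^T(s,\sigma\times\eta)=\Phi(s)\,\ell(s+1+t)\,\ell(s-1-t),\]
and we find that
\[C^T(s)=\frac{\Lambda(s-1/2)\,L^T(2s,\eta_0^2)}{\Lambda(s+3/2)\,L^T(1+2s,\eta_0^2)}\]
is holomorphic in $0<\re(s)<1/2$. The denominator is a polynomial divisible by $\ell(s+1/2-t)$. In this strip, the factors $\Phi(s-1/2)$ and $\ell(s-3/2-t)$ of the numerator do not vanish, and $L^T(2s,\eta_0^2)$ has the same zeros as $D(s)$. Write $\mult_v$ for the order of vanishing at $v$. With $v=s+1/2-t$, we get
\begin{equation}\label{eq:zeros}
\mult_v\ell\leq\mult_{v+2t}\ell+\mult_{v+t-1/2}D
\end{equation}
for $1/2-t<\re(v)<1-t$. For $\re(v)\geq1-t$ the left side is zero. Since $t>0$, the inequality holds throughout $\re(v)\geq1/2$.

Fix an integer $k$ with $2kt\geq1/2$. For $\re(v)\geq1/2$ we have $\ell(v+2kt)\neq0$, so $k$ applications of \eqref{eq:zeros} give
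\[\mult_v\ell\leq\sum_{r=0}^{k-1}\mult_{v+(2r+1)t-1/2}D.\]
Sum over all such $v$ modulo $2\pi i/\log q$. By (GL5), at least half of the zeros of $\ell$ are counted, and
\[N_1(2g_F-2)+|S'|\leq\deg\ell\leq2k\deg D.\]
Neither $k$ nor $D$ depends on $\chi$, while $|S'|$ is arbitrarily large. This contradiction shows that $t=0$.
\end{proof}

\subsection{Compatibility of $\gamma$-factors}
The next result completes the proof of the main theorem.

\begin{thm}\label{thm:gamma}
The lift $\Pi$ of Theorem \ref{thm:image} satisfies \eqref{eq:gamma} for every place $x$ and every irreducible generic representation $\tau_x$ of $\GL_m(F_x)$.
\end{thm}
\begin{proof}
For a character $\xi$ of $F_x^\times$, put
\[R_x(s,\xi)=\gamma(s,\pi_x\times\xi)/\gamma(s,\Pi_x\xi).\]
By Lemma \ref{lem:characters}, it suffices to show that $R_x=1$ for all $x$. For $x\notin S$ this is Proposition \ref{pro:unramified}.

(\textit{The ratio is constant}). The two global functional equations give $\prod_{x\in S}R_x(s,\eta_x)=1$ for every Hecke character $\eta$. By (H2), the $\eta_x$ with $x\in S$ can be varied independently among the characters of finite order. So $R_x(s,\xi)$ is the same function for all $\xi$ of finite order. Taking $\xi=\nu^z$, we see that this rational function of $q_x^{-s}$ is invariant under multiplication of the variable by every root of unity. It is therefore a constant $c_x$. Every character is an unramified twist of one of finite order. Hence
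\[R_x(s,\xi)=c_x\ \text{ for all }\xi,\qquad\prod_xc_x=1.\]
By (GL2), for $a(\xi)$ large,
\begin{equation}\label{eq:constant}
\gamma(s,\pi_x\times\xi)=c_x\,\gamma(s,\varkappa_x\xi)\,\gamma(s,\xi)^{2n-1}.
\end{equation}
All of this holds for every $n$ and every globally generic cuspidal $\pi$.

(\textit{The constant is $1$}). Let $\pi_0$ be the supercuspidal representation of $\G_{n_0}(F_x)$ attached to $\pi_x$ in \eqref{eq:support}. If $n_0\leq1$, then $c_x=1$ by \eqref{eq:stable} and \eqref{eq:constant}. Otherwise, use Theorem \ref{thm:globalize} to globalize $\pi_0$ to a representation $\pi'$ of $\G_{n_0}(\A)$, and let $c'_y$ be its constants. For $y\neq x$ the component $\pi'_y$ belongs to the principal series, so $c'_y=1$. The product formula gives $c'_x=1$. Finally, \eqref{eq:support} and the identities \eqref{eq:constant} for $\pi$ and $\pi'$ give $c_x=c'_x$.
\end{proof}

\subsection{Unramified Ramanujan conjecture}

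\begin{thm}
If $\pi_x$ is unramified, then every element of $\Sat(\pi_x)$ has absolute value $1$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:image}, each element is a Satake eigenvalue of a unitary cuspidal representation $\Pi_j$. The components of $\Pi_j$ are tempered by \cite[Th\'eor\`eme VI.10]{LL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Agarwal and M. Krishnamurthy, \emph{A converse theorem for $\mathrm{GL}(2)$ over global fields without root numbers}, arXiv:2611.02217.

\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AT} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. 37 (2024), 187--234.

\bibitem{Bo} A. R. Booker, \emph{A converse theorem without root numbers}, Mathematika 65 (2019), 862--873.

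\bibitem{CKPSS} J. W. Cogdell, H. H. Kim, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004), 163--233.

\bibitem{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Converse theorems for $\mathrm{GL}_n$}, Publ. Math. IH\'ES 79 (1994), 157--214.

\bibitem{CPSS} J. W. Cogdell, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the quasisplit classical groups}, in: On certain $L$-functions, Clay Math. Proc. 13 (2011), 117--140.

\bibitem{dC} H. del Castillo, \emph{Langlands functoriality conjecture for $\SO_{2n}^*$ in positive characteristic}, arXiv:2201.03119.

\bibitem{dCHL} H. del Castillo, G. Henniart and L. Lomel\'i, \emph{On generic representations of quasi-split reductive groups over local fields of positive characteristic}, arXiv:2412.00229.

\bibitem{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in: Modular functions of one variable II, Lecture Notes in Math. 349 (1973), 501--597.

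\bibitem{GLR} D. Gaitsgory, V. Lafforgue and S. Raskin, \emph{The unramified Arthur-Ramanujan conjecture}, arXiv:2612.29494.

\bibitem{GL} W. T. Gan and L. Lomel\'i, \emph{Globalization of supercuspidal representations over function fields and applications}, J. Eur. Math. Soc. 20 (2018), 2813--2858.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.

\bibitem{HL} G. Henniart and L. Lomel\'i, \emph{Uniqueness of Rankin-Selberg products}, J. Number Theory 133 (2013), 4024--4035.

\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981), 499--558 and 777--815.

\bibitem{JS85} H. Jacquet and J. Shalika, \emph{A lemma on highly ramified $\varepsilon$-factors}, Math. Ann. 271 (1985), 319--332.

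\bibitem{Ki} H. H. Kim, \emph{Langlands-Shahidi method and poles of automorphic $L$-functions II}, Israel J. Math. 117 (2000), 261--284.

\bibitem{KS} H. H. Kim and F. Shahidi, \emph{Functorial products for $\mathrm{GL}_2\times\mathrm{GL}_3$ and the symmetric cube for $\mathrm{GL}_2$}, Ann. of Math. 155 (2002), 837--893.

\bibitem{LL} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem{VL} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018), 719--891.

\bibitem{La} R. P. Langlands, \emph{On the notion of an automorphic representation}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 203--207.

\bibitem{Lo09} L. Lomel\'i, \emph{Functoriality for the classical groups over function fields}, Int. Math. Res. Not. (2009), 4271--4335.

\bibitem{Lo15} L. Lomel\'i, \emph{The Langlands-Shahidi method over function fields}, arXiv:1507.03625.

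\bibitem{Lo19} L. Lomel\'i, \emph{Rationality and holomorphy of Langlands-Shahidi $L$-functions over function fields}, Math. Z. 291 (2019), 711--739.

\bibitem{Lo26} L. Lomel\'i, \emph{Ramanujan Conjecture and Riemann Hypothesis for the unitary groups over function fields}, arXiv:2610.23985.

\bibitem{MW89} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem{MW95} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem{OA} OpenAI, \emph{Ramanujan-Arthur decompositions of cuspidal functions at full finite level}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem{Sh00} F. Shahidi, \emph{Twists of a general class of $L$-functions by highly ramified characters}, Canad. Math. Bull. 43 (2000), 380--384.

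\bibitem{Si} A. J. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Math. Notes 23, Princeton Univ. Press, 1979.

\bibitem{So} D. Soudry, \emph{On Langlands functoriality from classical groups to $\mathrm{GL}_n$}, Ast\'erisque 298 (2005), 335--390.

\bibitem{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\bibitem{Zh} Y. Zhang, \emph{The holomorphy and nonvanishing of normalized local intertwining operators}, Pacific J. Math. 180 (1997), 385--398.

\end{thebibliography}

\end{document}
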